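\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Counterexample}[Thm]{Counterexample}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\an}{an}

\begin{document}

\title[Quadratic invariants of Bayesian networks]
{Quadratic invariants of Bayesian networks\\ come from conditional independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Garcia, Stillman, and Sturmfels (2005) is proved: the quadrics
vanishing on a discrete Bayesian network are spanned by the minors expressing its
global Markov property. The same holds with hidden and selection variables. This is
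the case $n=2$ of a description of all invariants of degree $n$, valid whenever
every variable having a child has at least $n$ states. It follows that constraints
going beyond conditional independence, such as Verma constraints, cannot have
small degree.

The proof reads invariants as unbiased estimators of zero and adapts the passage
from partial to joint completeness due to Kagan, Malinovsky, and Mattner (2013).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main results, and discussion}\label{Sec:1}

This paper proves, in Corollary~\ref{Cor:GSS} below, the conjecture of Garcia,
Stillman, and Sturmfels (2005, Conjecture~7) that the quadratic equations of a
discrete Bayesian network are generated by its conditional independence relations.
The graph and the numbers of states are arbitrary. We also admit hidden and
selection variables, which the conjecture did not ask for.

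A second aim is to go beyond degree two. Theorem~\ref{Thm:main} determines the
equations of every degree not exceeding the numbers of states, and
Corollary~\ref{Cor:Verma} deduces a lower bound for the degree of any constraint
not implied by conditional independence. This bound has the right order by
Example~\ref{Ex:Verma}. The restriction on the degree cannot be dropped, see
Counterexamples~\ref{CEx:det} and~\ref{CEx:sextic}.

We begin by fixing notation. Let $G$ be a directed acyclic graph on
$V=\{1,\ldots,N\}$, numbered so that parents precede their children. We write
$\pa(v)$ for the set of parents of $v$ and $\fa(v):=\{v\}\cup\pa(v)$ for its
\emph{family}. A set is \emph{ancestral} if it contains the parents of its members,
and $\an(B)$ is the smallest ancestral set containing $B$. Each vertex $v$ has a
finite set $\cX_v$ of at least two states, and $\cX_B:=\prod_{v\in B}\cX_v$.
Let $\Theta$ be the set of all arrays
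\[
 \theta=\big(\theta_v(k|b): v\in V,\ k\in\cX_v,\ b\in\cX_{\pa(v)}\big)
\]
of positive numbers with $\sum_k\theta_v(k|b)=1$ for all $v$ and $b$. Under
$\theta$, the random vector $Z$ takes the value $z\in\cX_V$ with probability
$\prod_v\theta_v(z_v|z_{\pa(v)})$.

Let $V$ be partitioned into sets $O$, $H$, $S$ of \emph{observed}, \emph{hidden},
and \emph{selected} vertices, and fix $s\in\cX_S$. For $x\in\cX_O$, let
$p^\theta(x)$ be the probability of $\{Z_O=x,\,Z_S=s\}$. The model $\cP$ consists
of the normalizations of the vectors $p^\theta$, that is, of the laws of $Z_O$ given
$Z_S=s$. An ordinary Bayesian network has $H=S=\emptyset$.

An \emph{invariant} of degree $n$ is a real form of degree $n$ in indeterminates
$p(x)$, $x\in\cX_O$, which vanishes on $\cP$, or equivalently at every $p^\theta$.
Let $I_n$ be the space of these. Writing a form as
\[
 \sum h(x^1,\ldots,x^n)\,p(x^1)\cdots p(x^n)\qquad\text{with $h$ symmetric}
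\]
identifies $I_n$ with the space of symmetric unbiased estimators of zero based on
$n$ i.i.d.\ observations, compare Halmos (1946). For $B\subseteq O$ and
$x\in\cX_B$, we let $p(x)$ denote the marginal, that is, the sum of the
indeterminates belonging to the extensions of $x$.

A \emph{record} is a pair $\rho=(A,x)$, where $A\supseteq S$ is ancestral, every
hidden vertex of $A$ has a child in $A$, and $x\in\cX_{A\setminus H}$ satisfies
$x_S=s$. Thus $A=\an(A\setminus H)$. We put $p_\rho:=p(x_{A\cap O})$.

Join every vertex of $A$ to each of its hidden parents, and call the resulting
connected components the \emph{districts} of $A$. A \emph{piece} of $\rho$ is a
district $D$ together with the values of $x$ at the non-hidden vertices of
$\bigcup_{v\in D}\fa(v)$. Summing out the vertices outside $A$, children first,
gives the factorization used by Tian and Pearl (2002):
\begin{equation}\label{Eq:factor}
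 p_\rho(p^\theta)
 =\sum_{z\in\cX_A,\ z_{A\setminus H}=x}\ \prod_{v\in A}\theta_v(z_v|z_{\pa(v)})
 =\prod_{\pi\text{ piece of }\rho}Q_\pi(\theta).
\end{equation}
Here $Q_\pi$ is the sum of $\prod_{v\in D}\theta_v(z_v|z_{\pa(v)})$ over the values
of the hidden vertices in the district $D$ of $\pi$. It depends on $\pi$ only.

A \emph{sample} of size $n$ is a tuple $\omega=(\rho_1,\ldots,\rho_n)$ of records.
We put $p_\omega:=p_{\rho_1}\cdots p_{\rho_n}$, and we call the multiset of all
pieces of all its records the \emph{type} of $\omega$. If $H=\emptyset$, the type
just lists the count tables of the families. By~\eqref{Eq:factor}, two samples of
size $n$ and of the same type yield an invariant $p_\omega-p_{\omega'}$. Our main
result is the converse.

\begin{Thm}\label{Thm:main}
Let $n\ge2$, and let every vertex having a child have at least $n$ states. Then
$I_n$ is spanned by the differences $p_\omega-p_{\omega'}$, where $\omega$ and
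$\omega'$ are samples of size $n$ and of the same type.
\end{Thm}

The proof also provides a basis of the forms of degree $n$ modulo $I_n$, see
Corollary~\ref{Cor:basis}.

For $n=2$ the assumption on the states always holds, and the conclusion takes a
familiar form. The \emph{moral graph} of an ancestral set $A$ joins two vertices
if they lie in a common family $\fa(v)$ with $v\in A$. For disjoint sets
$K,L,C\subseteq V$, we say that $C$ \emph{separates} $K$ from $L$ if every path from
$K$ to $L$ in the moral graph of $\an(K\cup L\cup C)$ meets $C$. This is
d-separation, and it implies that $Z_K$ and $Z_L$ are conditionally independent
given $Z_C$, see Lauritzen (1996, Corollary~3.23 and Proposition~3.25). So if
$K,L,C\subseteq O$ are disjoint and $C\cup S$ separates $K$ from $L$, then
\begin{equation}\label{Eq:minor}
 p(a,b,c)\,p(a',b',c)-p(a,b',c)\,p(a',b,c)
\end{equation}
is an invariant for all $a,a'\in\cX_K$, $b,b'\in\cX_L$, and $c\in\cX_C$. We call
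these invariants the \emph{Markov minors}.

\begin{Cor}\label{Cor:GSS}
For every graph, all numbers of states, and every choice of $H$, $S$, and $s$, the
space $I_2$ is spanned by the Markov minors.
\end{Cor}

If $H=S=\emptyset$, the Markov minors generate the ideal
$I_{\mathrm{global}(G)}$ of Garcia et al.\ (2005), and $\bigoplus_nI_n$ is their
prime ideal $\ker(\Phi)$. Their conjecture states that the former is the ideal
generated by all quadrics in the latter, and so it follows from
Corollary~\ref{Cor:GSS}.

Garcia et al.\ supported the conjecture by an analysis of small networks. For
perfect graphs, where any two parents of a vertex are adjacent, the model is
decomposable, and the conjecture is contained in results of Geiger, Meek, and
Sturmfels (2006). The strongest earlier result known to us is due to Nicklasson
(2023). She proved the conjecture when the vertices having a child induce a perfect
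graph, in which case the model is toric after a linear change of coordinates. She
also showed that Bayesian networks need not be toric in any linear coordinates.

Models with hidden variables satisfy further equations, such as rank conditions and
the constraints of Verma and Pearl (1990). By Corollary~\ref{Cor:GSS}, these never
add a quadric. Indeed $I_2$ depends only on the observed state spaces and the
separations among observed vertices, and not, for example, on the numbers of hidden
states. In higher degrees we get the following.

\begin{Cor}\label{Cor:Verma}
Let $S=\emptyset$, and let every vertex having a child have at least $n$ states.
Then every invariant of degree at most $n$ vanishes at every strictly positive law
on $\cX_O$ at which the Markov minors vanish.
\end{Cor}

This complements Evans (2018), who showed that for sufficiently large hidden state
spaces the nested Markov model accounts for all equality constraints. His theorem
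identifies the variety, whereas ours identify the equations of low degree.

Our method comes from the following result on completeness.

\begin{Thm}[Kagan, Malinovsky, Mattner, 2013]\label{Thm:KMM}
Consider a statistical model and a family of sub-$\sigma$-algebras $\cC_i$.
Suppose that, for each $i$, the model is a union of submodels for each of which
$\cC_i$ is complete and sufficient. Then the $\sigma$-algebra generated by all the
$\cC_i$ is complete for the whole model.
\end{Thm}

Their first proof, which extends one of Landers and Rogge (1976), shows that an
unbiased estimator of zero remains one when it is restricted to an event in some
$\cC_i$. This step is then repeated for different $i$.

A Bayesian network has natural submodels, in which only one kernel $\theta_v$
varies, and in these the count table of $\fa(v)$ is sufficient. But the table is
usually not complete, and the conclusion of Theorem~\ref{Thm:KMM} is in fact false
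here, see Counterexample~\ref{CEx:incomplete}. We therefore first rewrite a given
invariant in terms of certain \emph{reduced} samples. After that, the restriction
step does work, one vertex at a time, which is Lemma~\ref{Lem:joint}.

The rewriting eliminates one state of each variable in favour of a marginal sum.
This device is standard, see Garcia et al.\ (2005), Evans and Richardson (2014), and
Nicklasson (2023). What appears to be new is that the eliminated state varies from
term to term, together with Lemma~\ref{Lem:pinned} for the case where no state is
left to eliminate. That case already occurs for $n=2$ and binary variables.

\section{Proofs: from partial to joint completeness, Theorem~\ref{Thm:main}}
\label{Sec:2}

In this section we regard the $\theta_v(k|b)$ as indeterminates, and we call $v$,
$k$, and $b$ the \emph{vertex}, \emph{head}, and \emph{tail} of $\theta_v(k|b)$.
For a monomial $m$ and $B\subseteq V$, let $m_B$ be the product of the factors of
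$m$ with vertex in $B$, and let $m_v:=m_{\{v\}}$. Monomials are called
\emph{independent} if they are linearly independent as functions on $\Theta$.
Note that the kernels of different vertices vary freely of each other in $\Theta$.

The first lemma is the partial completeness at our disposal.

\begin{Lem}\label{Lem:partial}
Let $v\in V$ and $r\in\cX_v$. Let $\sum_\nu\nu f_\nu=0$ on $\Theta$, where the
$\nu$ are distinct monomials all of whose factors have the vertex $v$, and the
$f_\nu$ are polynomials not involving the vertex $v$. Put $f_\nu:=0$ for
monomials $\nu$ not occurring.

\smallskip\noindent{\rm\textbf{(a)}}
If no $\nu$ has a factor with head $r$, then every $f_\nu$ vanishes on $\Theta$.

\smallskip\noindent{\rm\textbf{(b)}}
If every $\nu$ has degree $n$ and at most one factor with head $r$, then
$\sum_bf_{\nu_0\theta_v(r|b)}=0$ on $\Theta$ for every monomial $\nu_0$ of degree
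$n-1$ without the head $r$.
\end{Lem}

\begin{proof}
Fix the kernels of the other vertices, and substitute
$\theta_v(r|b)=1-\sum_{k\ne r}\theta_v(k|b)$. The remaining coordinates of
$\theta_v$ range over a nonempty open set, so we may compare coefficients. This
gives (a), and the terms of degree $n-1$ give (b).
\end{proof}

\begin{Lem}\label{Lem:pinned}
Let $U$ be an ancestral set each of whose vertices has at least $n$ states. For
every $w\in U$ without a child in $U$, let a multiset $M_w$ of $n-1$ states of $w$
be given. Call a monomial admissible if it equals
\[
 \prod_{i=1}^n\prod_{u\in U}\theta_u(z^i_u|z^i_{\pa(u)})
\]
for some $z^1,\ldots,z^n\in\cX_U$ such that each $M_w$ is contained in the
multiset $\{z^1_w,\ldots,z^n_w\}$. Then distinct admissible monomials are
independent.
\end{Lem}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. Choose $w\in U$
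without a child in $U$, and put $U':=U\setminus\{w\}$. A vertex of $U'$ without a
child in $U'$ either has no child in $U$ or is a parent of $w$.

Let $\nu_0$ be a product of $n-1$ factors with vertex $w$. For $u\in\pa(w)$, let
$M_u$ be the multiset of the $u$-coordinates of the tails of $\nu_0$. For the
admissible monomials $m$ divisible by $\nu_0$, we observe two facts.
\begin{enumerate}
\item[(i)] All the $m_{U'}$ are admissible for $U'$, with one and the same choice
of multisets, namely the old ones and those just defined.
\item[(ii)] The monomial $m_{U'}$ determines the tail of the one factor
$m_w/\nu_0$. Indeed, for $u\in\pa(w)$, the $u$-coordinate of this tail is what
remains of the $n$ heads of $m_u$ after removing $M_u$.
\end{enumerate}

Now let $\sum_mc_mm=0$ on $\Theta$, the sum being over admissible monomials, and
put $f_\nu:=\sum_{m:\,m_w=\nu}c_mm_{U'}$. Since $|\cX_w|\ge n$, there is a state
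$r$ of $w$ not occurring in $M_w$. Each $m_w$ then has at most one factor with head
$r$. By Lemma~\ref{Lem:partial}(b),
\[
 \sum_bf_{\nu_0\theta_w(r|b)}=0\quad\text{on }\Theta
\]
for every $\nu_0$ of degree $n-1$ without the head $r$. The monomials $m_{U'}$ in
this sum are distinct by (ii), and hence independent by (i) and the induction
hypothesis. Thus $c_m=0$ whenever $m_w$ has a factor with head $r$.

For the remaining terms, Lemma~\ref{Lem:partial}(a) yields $f_\nu=0$ on $\Theta$
for every $\nu$. Applying (i) to any $n-1$ factors of $\nu$, and the induction
hypothesis once more, we get $c_m=0$ for all $m$.
\end{proof}

A \emph{filling} of a sample extends each of its records $(A,x)$ to some
$z\in\cX_A$. The \emph{monomial} of the filling is the product of all the factors
$\theta_v(z_v|z_{\pa(v)})$, over all records and all $v\in A$.

For a monomial $m$ and $v\notin S$, let $J_v(m)$ be the set of those states of $v$
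which occur in the tails of factors of $m$ whose vertex is a child of $v$. For
$v\in S$, let $J_v(m):=\{s_v\}$. For every vertex $v$ and every proper subset
$J$ of $\cX_v$, fix a state $r_v(J)\in\cX_v\setminus J$. We call $m$
\emph{reduced} if, for every $v$ with $J_v(m)\ne\cX_v$, no factor of $m_v$ has the
head $r_v(J_v(m))$.

The next lemma is our substitute for joint completeness.

\begin{Lem}\label{Lem:joint}
Under the assumptions of Theorem~\ref{Thm:main}, distinct reduced monomials of
fillings of samples of size $n$ are independent.
\end{Lem}

\begin{proof}
Let $\sum_mc_mm=0$ on $\Theta$, the sum being over such monomials. We show by
downward induction on $v\in\{N,\ldots,0\}$ that
\begin{equation}\label{Eq:restrict}
 \sum_{m:\ m_{\{v+1,\ldots,N\}}=\mu}c_m\,m_{\{1,\ldots,v\}}=0
 \quad\text{on }\Theta,\text{ for every }\mu.
\end{equation}
For $v=N$ this is the hypothesis, and for $v=0$ it is the claim.

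Assume~\eqref{Eq:restrict} for some $v\ge1$, and fix a $\mu$ which occurs. Write the
left side as $\sum_\nu\nu f_\nu$, grouping the terms according to $\nu=m_v$. We have
to show that each $f_\nu$ vanishes on $\Theta$. All children of $v$ come after $v$,
and so $J:=J_v(m)$ is the same for all terms. If $J\ne\cX_v$, then
Lemma~\ref{Lem:partial}(a) applies with $r:=r_v(J)$, since the monomials are reduced.

So let $J=\cX_v$. Then $v$ has a child, hence $|\cX_v|\ge n$. In any filling giving
one of our terms, every state of $v$ occurs in one of the $n$ records. Therefore
$|\cX_v|=n$, say $\cX_v=\{0,\ldots,n-1\}$, and all $n$ records contain $v$, with
pairwise different values. Thus every $\nu$ has the form
\[
 \nu(b_0,\ldots,b_{n-1}):=\prod_{k=0}^{n-1}\theta_v(k|b_k).
\]
Fix $b_1,\ldots,b_{n-1}$. By Lemma~\ref{Lem:partial}(b) with $r:=0$,
\begin{equation}\label{Eq:sum}
 \sum_{b_0}f_{\nu(b_0,\ldots,b_{n-1})}=0\quad\text{on }\Theta.
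\end{equation}

Let $U:=\an(\pa(v))$. Every vertex of $U$ has a child in $G$, and hence at least
$n$ states. All $n$ records contain $U$, and the vertices of $U$ without a child
in $U$ are parents of $v$. For such a vertex $w$, let $M_w$ consist of the
$w$-coordinates of $b_1,\ldots,b_{n-1}$. Then the parts $m_U$ of all terms
in~\eqref{Eq:sum} are admissible in the sense of Lemma~\ref{Lem:pinned}.

Fixing the kernels outside $U$ and applying that lemma, we see that the terms
in~\eqref{Eq:sum} with any given $m_U$ sum to zero on $\Theta$. Moreover $m_U$
determines $b_0$: for $u\in\pa(v)$, the heads of $m_u$ are exactly the
$u$-coordinates of $b_0,\ldots,b_{n-1}$. Hence each summand
$f_{\nu(b_0,\ldots,b_{n-1})}$ vanishes on $\Theta$.
\end{proof}

For a sample $\omega$ and $v\in O$, let $J_v(\omega)$ be the set of the values
$x_v$ in those records $(A,x)$ in which $v$ has a child in $A$. We say that a record
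of $\omega$ \emph{offends} at $v$ if it contains $v$, if $J_v(\omega)\ne\cX_v$, and
if $x_v=r_v(J_v(\omega))$. A sample is \emph{reduced} if no record offends at any
$v\in O$.

\begin{Lem}\label{Lem:reduce}
{\rm\textbf{(a)}} Every filling of a reduced sample has a reduced monomial.

\smallskip\noindent{\rm\textbf{(b)}}
Every form of degree $n$ in the $p(x)$ is a linear combination of the $p_\omega$
with $\omega$ reduced and of size $n$.
\end{Lem}

\begin{proof}
(a) Let $m$ be the monomial. For $v\in O$ we have $J_v(m)=J_v(\omega)$. For
$v\in S$, the only head is $s_v\in J_v(m)$. A hidden vertex $v$ has a child in every
record containing it, so all heads of $m_v$ lie in $J_v(m)$.

(b) Every product of $n$ indeterminates is a $p_\omega$, with all records having the
vertex set $\an(O\cup S)$. Suppose that $\omega$ is not reduced. Let $v$ be the last
vertex at which some record $\rho=(A,x)$ offends, and put $r:=x_v$. Since
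$r\notin J_v(\omega)$, the vertex $v$ has no child in $A$.

Let $\rho^k$ be $\rho$ with $x_v$ changed to $k$, and let $\rho^-$ be the
restriction of $\rho$ to $\an(A\setminus(H\cup\{v\}))$. The latter set arises from
$A$ by deleting $v$ and possibly some hidden ancestors of $v$. As linear forms,
\[
 p_\rho=p_{\rho^-}-\sum_{k\ne r}p_{\rho^k}.
\]
Insert this into $p_\omega$. In each of the resulting samples, nothing has changed at
the vertices after $v$, and the sets $J_w$ with $w\ge v$ are as before. So no record
offends after $v$, and one record fewer offends at $v$. Induction on $v$, and for
fixed $v$ on the number of offending records, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $f\in I_n$. By Lemma~\ref{Lem:reduce}(b), we can write
$f=\sum_\omega g(\omega)p_\omega$ with reduced samples $\omega$. For each type
$\tau$ occurring, let $g_\tau$ be the sum of the $g(\omega)$ over the samples of
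type $\tau$, and let $Q_\tau:=\prod_{\pi\in\tau}Q_\pi$, with multiplicities. Then
\eqref{Eq:factor} gives
\begin{equation}\label{Eq:types}
 \sum_\tau g_\tau Q_\tau=0
\end{equation}
on $\Theta$. The polynomial $Q_\tau$ is the sum of the monomials of all fillings of
any one sample of type $\tau$. So, by Lemmas~\ref{Lem:reduce}(a)
and~\ref{Lem:joint}, equation~\eqref{Eq:types} holds as an identity of polynomials.

Fix $\tau$ and a sample $\omega_\tau$ of this type. Fill it in such a way that each
hidden vertex receives different values in different records. This is possible,
since a hidden vertex in a record has a child and hence at least $n$ states. Let $m$
be the resulting monomial. Link a factor $\theta_u(\ell|\,\cdot\,)$ of $m$ with
$u\in H$ to every factor whose tail assigns the value $\ell$ to $u$.

For each $u\in H$, the heads of $m_u$ are pairwise different. Hence, in any filling
of any sample which has the monomial $m$, different records give different values
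to $u$. The classes of linked factors are therefore exactly the sets of factors
belonging to one district of one record, and each class displays the corresponding
piece. Thus $m$ determines the type. It occurs in $Q_\tau$, with a positive
coefficient, and in no other $Q_{\tau'}$.

It follows that $g_\tau=0$ for every $\tau$, and hence
\[
 f=\sum_\tau\ \sum_{\omega\text{ of type }\tau}
 g(\omega)\,(p_\omega-p_{\omega_\tau}).\qedhere
\]
\end{proof}

Giving the hidden variables different values in different records is analogous to
the argument showing that secant varieties have no equations of low degree, compare
Landsberg and Manivel (2004). The above proof also shows:

\begin{Cor}\label{Cor:basis}
Under the assumptions of Theorem~\ref{Thm:main}, choose one reduced sample
$\omega$ of size $n$ from each type containing one. Then the $p_\omega$ form a basis
of the forms of degree $n$ modulo $I_n$.
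\end{Cor}

\section{Conditional independence: proofs of Corollaries~\ref{Cor:GSS}
and~\ref{Cor:Verma}}\label{Sec:3}

The first proof extends to records the exchange of coordinates familiar from
undirected models, see Geiger et al.\ (2006).

\begin{proof}[Proof of Corollary~\ref{Cor:GSS}]
Let $\omega$ and $\omega'$ be samples of size two and of the same type. By
Theorem~\ref{Thm:main}, it suffices to write $p_\omega-p_{\omega'}$ as a sum of
Markov minors.

Fill $\omega$ so that no hidden vertex has the same value in both records. Match the
pieces of $\omega$ with those of $\omega'$, and copy the hidden values from piece to
piece. This gives a filling of $\omega'$ with the same monomial. Let $W$ be the set of
vertices of this monomial. It is the union of the vertex sets of the two records of
either sample, and hence ancestral.

Extend the four filled records to $W$ by a new symbol $*$. We obtain vectors $z,z'$
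from $\omega$ and $y,y'$ from $\omega'$. As the monomials agree, we have the equality
of multisets
\[
 \{z_v,z'_v\}=\{y_v,y'_v\}\qquad\text{for }v\in W.
\]
Partition $W$ into
\[
 C:=\{v:z_v=z'_v\},\quad
 K:=\{v\notin C:y_v=z_v\},\quad
 L:=\{v\notin C:y_v=z'_v\}.
\]
Then $S\subseteq C\subseteq O\cup S$, the symbol $*$ does not occur on $C$, and
\begin{equation}\label{Eq:swap}
 y=(z_K,z'_L,z_C),\qquad y'=(z'_K,z_L,z_C).
\end{equation}

We claim that no family $\fa(v)$ with $v\in W$ meets both $K$ and $L$. Suppose, say,
that $z_v\ne *$, the case $z'_v\ne *$ being analogous. Then
$\theta_v(z_v|z_{\pa(v)})$ is a factor of the common monomial, so $z$ agrees on
$\fa(v)$ with $y$ or with $y'$. By~\eqref{Eq:swap}, $\fa(v)$ misses $L$ in the first
case and $K$ in the second.

So the moral graph of $W$ has no edge between $K$ and $L$. The moral graph of any
smaller ancestral set is a subgraph of it. Hence $C$ separates $K\cap O$ from
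$L\cap O$.

Take the minors~\eqref{Eq:minor} for $K\cap O$, $L\cap O$, and $C\cap O$, with
$c=z_{C\cap O}$. Sum them over all $(a,b)$ agreeing with $z$ and all $(a',b')$
agreeing with $z'$, where $*$ imposes no condition. By~\eqref{Eq:swap}, the result is
$p_\omega-p_{\omega'}$. If $K\cap O$ or $L\cap O$ is empty, this sum is zero.
\end{proof}

The next proof uses the argument behind the ordered local Markov property, as in
Tian and Pearl (2002) and Richardson (2003).

\begin{proof}[Proof of Corollary~\ref{Cor:Verma}]
There are no nonzero invariants of degree less than two, since $\cP$ contains all
positive product laws. Let $q$ be a positive law at which the Markov minors vanish.
By Theorem~\ref{Thm:main}, applied to each degree from $2$ to $n$, it suffices to
show that $p_\omega(q)$ depends only on the type of $\omega$.

Let $(A,x)$ be a record and $v\in A\cap O$. Put
$A_v:=\an(\{w\in A\cap O:w\le v\})$. Let $D_v$ be the district of $A_v$ containing
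$v$, and let $B_v$ be the set of the observed vertices other than $v$ in
$\bigcup_{w\in D_v}\fa(w)$.

The vertex $v$ has no child in $A_v$. Hence, if $w\in A_v$ and $\fa(w)$ contains $v$
or a hidden vertex of $D_v$, then $w\in D_v$, and so
$\fa(w)\subseteq\{v\}\cup B_v\cup(D_v\cap H)$. Therefore $B_v$ separates $v$ from the
remaining observed vertices of $A_v$. The chain rule now gives
\begin{equation}\label{Eq:chain}
 q(x)=\prod_{v\in A\cap O}q(x_v|x_{B_v}).
\end{equation}

Let $D$ be the district of $A$ containing $v$. A directed path in $A$ starting at a
hidden vertex of $D$ stays in $D$ up to and including its first observed vertex.
Hence $D\cap A_v$ consists of the observed vertices $w\le v$ of $D$ and of the hidden
vertices joined to one of these by a directed path in $D$ with hidden interior. So
$D_v$ and $B_v$ depend only on $D$ and $v$. The values $x_v$ and $x_{B_v}$ are part
of the piece with district $D$. Thus~\eqref{Eq:chain} is a product over the pieces of
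the record, with each factor depending on its piece only.
\end{proof}

\section{Examples, including the degree of the Verma constraint}\label{Sec:4}

\begin{Example}\label{Ex:collider}
For the fully observed binary network $1\to3\leftarrow2$, the basis in
Corollary~\ref{Cor:basis} with $n=2$ has $35$ elements.
\end{Example}

\begin{proof}
Take $r_v(\emptyset)=0$, so that $x_3=1$ in every record of a reduced sample which
contains $3$.

If both records contain $3$, the type is given by an unordered pair of values of
$(x_1,x_2)$, which yields $10$ types. If exactly one does, it has $4$ possible
values, and at each of the vertices $1$ and $2$ the other record either is absent or
agrees with it. This yields $16$ types. If neither does, then only the state $1$
occurs, at each of the vertices $1$ and $2$ at most twice, which yields $9$ types.
\end{proof}

The quadrics in eight indeterminates form a space of dimension $36$. So $I_2$ is
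one-dimensional here, in accordance with the single minor expressing the
independence of $Z_1$ and $Z_2$.

\begin{Example}[Log-linear models with hidden variables]\label{Ex:loglinear}
Let $F_1,\ldots,F_t$ be subsets of $O\cup H$ covering it. Consider the margins on
$\cX_O$ of the laws proportional to $\prod_j\psi_j(z_{F_j})$, with arbitrary positive
functions $\psi_j$. Their quadratic invariants are spanned by the
minors~\eqref{Eq:minor} for which $C$ separates $K$ from $L$ in the undirected graph
joining any two vertices of a common $F_j$.
\end{Example}

\begin{proof}
Let the vertices in $O\cup H$ have no parents, and add for each $j$ a selected
vertex with parent set $F_j$. The resulting $\cP$ is the given model. Apply
Corollary~\ref{Cor:GSS}.
\end{proof}

\begin{Example}[The graph of Verma and Pearl, 1990]\label{Ex:Verma}
Let $G$ consist of the observed path $1\to2\to3\to4$ and a hidden parent $u$ of $2$
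and $4$, and let all five variables have $k$ states. Let $d$ be the least degree of
an invariant which is nonzero at some positive law annihilating the Markov minors.
Then $k+1\le d\le2k+2$.
\end{Example}

\begin{proof}
The lower bound is Corollary~\ref{Cor:Verma}. On $\cP$ we have
\[
 \sum_{x_2}\frac{p(x_1,x_2,x_3,x_4)\,p(x_1,x_2)}{p(x_1,x_2,x_3)\,p(x_1)}
 =\sum_{\ell}\theta_u(\ell)\,\theta_4(x_4|x_3,\ell),
\]
which does not depend on $x_1$. The left side is a ratio of two forms of degree
$k+1$. Equating it for two values of $x_1$ gives an invariant of degree $2k+2$.

The only separation among observed vertices is that of $1$ from $3$ by $2$. Take a
positive law $q$ under which $x_1,x_2,x_3$ are independent and the conditional law of
$x_4$ given these depends on $x_1$ only, and nontrivially so. Then the Markov minors
vanish at $q$. The left side above equals $q(x_4|x_1)$, so one of these invariants
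does not vanish at $q$.
\end{proof}

\section{Counterexamples}\label{Sec:5}

The passage to reduced samples cannot be avoided by a direct appeal to
Theorem~\ref{Thm:KMM}:

\begin{Counterexample}\label{CEx:incomplete}
The count tables of the families need not be jointly complete, even for two
observations from a fully observed network.
\end{Counterexample}

\begin{proof}
In Example~\ref{Ex:collider}, the table of $\fa(3)$ determines the two observations
up to their order. So every symmetric estimator is a function of it, but
$I_2\ne\{0\}$.
\end{proof}

The number of states required in Theorem~\ref{Thm:main} is best possible:

\begin{Counterexample}\label{CEx:det}
For every $n\ge3$, Theorem~\ref{Thm:main} and Corollary~\ref{Cor:Verma} become false
if one vertex having a child is allowed to have only $n-1$ states.
\end{Counterexample}

\begin{proof}
Let a hidden vertex with $n-1$ states be the only parent of two observed vertices
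with $n$ states each. The determinant of the matrix $(p(x_1,x_2))$ is a nonzero
invariant of degree $n$. Every nonempty record is a single piece, so a sample of size
$n$ is determined up to order by its type. Hence all differences in
Theorem~\ref{Thm:main} are zero, and there are no nonzero Markov minors.
\end{proof}

Some restriction on the degree is needed even without hidden or selected vertices.
The following network is among those on four vertices studied by Garcia et al.\
(2005), and we claim no novelty for its sextic invariant.

\begin{Counterexample}\label{CEx:sextic}
There is a fully observed network with an invariant outside the ideal generated by
the differences $p_\omega-p_{\omega'}$, taken over all pairs of samples of equal size
and type.
\end{Counterexample}

\begin{proof}
Take $1\to3\leftarrow2$ and $3\to4$, where $2$ has three states and the other
vertices have the states $0,1$. For $k\in\{0,1\}$, let $P_k$ be the $2\times3$ matrix
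$(p(x_1,x_2,k,0))$. The three maximal minors of $\alpha P_0+\beta P_1$ are quadratic
forms in $(\alpha,\beta)$. Let $f$ be the determinant of their $3\times3$ matrix of
coefficients, a form of degree six.

On $\cP$, the matrix $P_0/\theta_4(0|0)+P_1/\theta_4(0|1)$ is the law of
$(Z_1,Z_2)$ and so has rank one. The three quadratic forms thus have a common
nontrivial zero, and $f$ is an invariant.

Now consider the real point $p(x_1,x_2,k,l):=(-1)^lR_k(x_1,x_2)$, where
\[
 R_0:=\begin{pmatrix}1&0&0\\0&1&0\end{pmatrix},\qquad
 R_1:=\begin{pmatrix}0&1&0\\0&0&1\end{pmatrix}.
\]
Here the three forms are $\alpha^2,\alpha\beta,\beta^2$, so $f\ne0$. On the other
hand, $p_\rho=0$ at this point whenever $\rho$ does not contain the vertex $4$. The
type and size of $\omega$ determine whether all its records contain $4$. If they do,
the pieces at the vertices $3$ and $4$ determine the value of $p_\omega$. So all the
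differences vanish at this point.
\end{proof}

Finally, the differences in Theorem~\ref{Thm:main} cannot in general be replaced by
multiples of Markov minors, as the classical model without three-factor interaction
shows, compare Diaconis and Sturmfels (1998):

\begin{Counterexample}
However large the numbers of states, the Markov minors need not generate the
invariants of degree four.
\end{Counterexample}

\begin{proof}
In Example~\ref{Ex:loglinear}, take three observed vertices, no hidden ones, and as
the $F_j$ the three pairs. Then $I_2=\{0\}$. But, for any two states $0,1$ of each
variable,
\[
 p(000)\,p(011)\,p(101)\,p(110)-p(001)\,p(010)\,p(100)\,p(111)
\]
is a nonzero invariant.
\end{proof}

\end{document}
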